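\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\bt}{b_1^{(2)}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Positive cones and the first $\ell^2$-Betti number]{No positive cone in a group with positive first $\ell^2$-Betti number is regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group with positive first $\ell^2$-Betti number has no left order whose positive cone is represented by a regular language, and in fact none whose positive cone is coarsely connected. This contains the theorem of Hermiller and \v{S}uni\'c on free products and the theorem of Alonso, Antol\'in, Brum, and Rivas on limit groups and their relatives. No splitting of the group is needed; for instance, the result applies to every group with at least two more generators than relators. We also show that the hypothesis cannot be traded for negative curvature: the fundamental group of a closed 3-manifold with a transversely orientable skew Anosov flow has a regular positive cone. In particular, there are non-elementary hyperbolic groups with regular positive cones, which answers a question of Antol\'in, Rivas, and Su.
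\end{abstract}

\maketitle

%---------------------------------------

\section{Introduction}

\subsection{Definitions, background, and notation}
By an \emph{order} on a group $G$ we mean a total order invariant under left multiplication. Its \emph{positive cone} is $G_+=\{g \in G \mid g>e\}$, where $e$ denotes the identity. Positive cones are exactly the subsemigroups $P$ for which $G=P \sqcup \{e\} \sqcup P^{-1}$.

More generally, let $H$ be a proper subgroup of $G$. A subsemigroup $P$ with $G = P \sqcup H \sqcup P^{-1}$ is a \emph{positive cone relative to $H$}. In this situation $HP=PH=P$, and the rule
\[
 gH<g'H \iff g^{-1}g' \in P
\]
defines a $G$-invariant total order on $G/H$ (see~\cite[Section~2]{ars}). The term \emph{relative positive cone} includes the case $H=\{e\}$.

Suppose that $G$ is finitely generated. Given a finite alphabet $X$ and a surjective monoid homomorphism $X^* \to G$, written $w \mapsto \overline{w}$, a language $L \subseteq X^*$ \emph{represents} the set $\overline{L}=\{\overline w \mid w \in L\}$. We call a subset of $G$ \emph{regular} if it is represented by a regular language, that is, by a language accepted by a finite state automaton. This notion depends neither on $X$ nor on the homomorphism~\cite{hs}.

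For a finite generating set $S$ of $G$, the Cayley graph $\Gamma_S$ has vertex set $G$ and edge set $G \times S$, with the edge $(g,s)$ running from $g$ to $gs$. Paths may cross edges in either direction, and a path is \emph{in} a set $R \subseteq G$ if all of its vertices belong to $R$. The set $R$ is \emph{coarsely connected} if, for some finite generating set $S$, any two of its elements are joined by a path of $\Gamma_S$ in $R$. Regular sets are coarsely connected (Lemma~\ref{l:connected} below).

We write $\bt(G)$ for the first $\ell^2$-Betti number of $G$. A concrete description of this number is recalled in Section~\ref{s:proofs}, and a general reference is~\cite{lueck}.

%---------------------------------------

\subsection{Regular and coarsely connected positive cones}

Many groups have regular positive cones. Examples include braid groups (see~\cite{hs}), orderable virtually polycyclic groups~\cite{ars}, and the product $F_2 \times \ZZ$~\cite{su}.

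In the other direction, Hermiller and \v{S}uni\'c~\cite{hs} proved that a free product of two nontrivial, finitely generated, orderable groups has no regular positive cone. Free groups do have positive cones represented by 1-counter languages~\cite{sunic}, so the natural way to strengthen this theorem is to enlarge the class of groups.

The strongest results of this kind that we know of are due to Alonso, Antol\'in, Brum, and Rivas~\cite{aabr}, who identified coarse connectivity as the geometric obstruction. Let $\mathfrak{H}$ be the smallest class of groups that contains the non-abelian free groups of finite rank and is closed under free products, passage to finitely generated non-abelian subgroups, and amalgamation with a finitely generated torsion-free abelian group over a cyclic centralizer. This class contains all non-abelian limit groups. The main theorem of~\cite{aabr} says that no positive cone in a group from $\mathfrak H$ is coarsely connected. Its proof is an induction based on actions on trees.

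For groups with negative curvature less has been known. Extending an argument of Calegari~\cite{calegari} for hyperbolic 3-manifolds, Su~\cite{su} proved that no positive cone in an acylindrically hyperbolic group is represented by a regular language \emph{of quasi-geodesics}. Antol\'in, Rivas, and Su~\cite[Section~1]{ars} asked whether a non-elementary hyperbolic group can have a regular positive cone at all.

%---------------------------------------

\subsection{The main result}

We show that a single numerical invariant accounts for free products, for the class $\mathfrak H$, and for many other groups.

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated group with $\bt(G)>0$. Then no positive cone in $G$, and more generally no relative positive cone in $G$, is coarsely connected. In particular, none is represented by a regular language.
\end{theorem}

For orders there is a quantitative form, which is exact for a free group with a free basis.

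\begin{theorem}\label{t:count}
Let $G$ be a nontrivial ordered group and let $S$ be any finite generating set of $G$. The positive elements of $S \cup S^{-1}$ lie in at least $1+\bt(G)$ different components of the subgraph of $\Gamma_S$ spanned by $G_+$.
\end{theorem}

%---------------------------------------

\subsection{Other results and remarks}

Standard estimates for $\bt$ turn Theorem~\ref{t:main} into the following statement.

\begin{corollary}\label{c:examples}
Let $G$ be a finitely generated group satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $G$ is a free product of two infinite groups.
\item[(b)] $G=A*_CB$, where $C$ is infinite and amenable and $\bt(A)>0$.
\item[(c)] $G$ has a presentation with $n$ generators and at most $n-2$ relators.
\item[(d)] $G$ belongs to $\mathfrak H$.
\end{enumerate}
Then no finite index subgroup of $G$ has a relative positive cone that is regular or coarsely connected.
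\end{corollary}

Nontrivial orderable groups are infinite, so (a) recovers the theorem of Hermiller and \v{S}uni\'c, while (d) recovers the main theorem of~\cite{aabr}. In (b), nothing is assumed about how $C$ sits in the factors. Part (c) applies to all torsion-free one-relator groups on three or more generators; these groups are locally indicable~\cite{howie} and hence orderable~\cite{burns-hale}.

Theorems~\ref{t:main} and~\ref{t:count} both come from one estimate.

\begin{lemma}\label{l:key}
Let $P$ be a positive cone in $G$ relative to $H$, let $S \subseteq P \cup H$ be a finite generating set of $G$, and let $t \in T \subseteq S \cap P$. Suppose that every element of
\[
 (S \cap P) \cup (S \cap H)t
\]
is joined to an element of $T$ by a path of $\Gamma_S$ in $P$. Then $\bt(G) \leq |T|-1$.
\end{lemma}

The hypothesis is modeled on the criterion for membership in the invariant $\Sigma^1$ of Bieri, Neumann, and Strebel~\cite{bns}, which concerns the relative cones $\{g \mid \chi(g)>0\}$ defined by homomorphisms $\chi:G \to \RR$. For those cones the connection with $\ell^2$-Betti numbers is known; see~\cite{hughes-kielak} and the discussion of Hillman's work in~\cite{aabr}, where it is combined with Pichot's theorem~\cite{pichot} that non-abelian limit groups have $\bt>0$. A general positive cone has no homomorphism behind it, and even perfect groups can have connected positive cones~\cite[Remark~1.4]{aabr}. We use instead a matrix version (Lemma~\ref{l:triangular}) of Linnell's theorem~\cite{linnell} that nonzero elements of the group ring of an orderable group act injectively on $\ell^2(G)$. Orders have been used to compute von Neumann dimensions in a similar spirit by Mineyev~\cite{mineyev}, and bounding $\bt$ by restricting cocycles is a method of Peterson and Thom~\cite{peterson-thom}.

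Free groups and surface groups are hyperbolic, and all the free products above are acylindrically hyperbolic. One might therefore expect Theorem~\ref{t:main} to hold with either property in place of $\bt(G)>0$. Our next result shows that it does not. The facts about skew Anosov flows that we need are listed in Section~\ref{s:proofs}.

\begin{theorem}\label{t:anosov}
Let $M$ be a closed connected 3-manifold carrying a skew Anosov flow whose weak stable and weak unstable foliations are transversely orientable, and let $G=\pi_1(M)$. There exist an element $h \in G$ and a finite set $F \subseteq G$ such that, for $Y=F \cup \{h,h^{-1}\}$, the regular language
\[
 L= hh^* \cup Y^*FY^*
\]
represents a positive cone in $G$.
\end{theorem}

This gives a positive answer to the question from~\cite{ars}.

\begin{corollary}\label{c:hyperbolic}
There exist closed hyperbolic 3-manifolds whose fundamental groups have regular positive cones. In particular, there exist non-elementary hyperbolic groups with regular positive cones.
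\end{corollary}

It also follows that the restriction to (quasi-)geodesics in the results of Calegari and Su cannot be removed. The positive cone in Theorem~\ref{t:anosov} generates, together with $h^{-1}$, a finitely generated proper submonoid of $G$. We do not know whether a positive cone in a non-elementary hyperbolic group can itself be finitely generated as a semigroup.

\begin{remark}
The converse of Theorem~\ref{t:main} is false. The orderable group $BS(1,-2)$ is amenable, so it has $\bt=0$, but none of its positive cones is coarsely connected~\cite{ars}. For the same reason we do not claim that Theorem~\ref{t:main} contains the abstract combination theorem~\cite[Theorem~1.6]{aabr}, whose hypotheses concern positive cones rather than Betti numbers.

Up to finite index, however, the converse does hold in a large class. Let $G$ be infinite, finitely generated, and virtually RFRS (residually finite rationally solvable), with $\bt(G)=0$. By Kielak's theorem~\cite{kielak}, a finite index subgroup of $G$ maps onto $\ZZ$ with finitely generated kernel. We may take this subgroup to be RFRS, hence locally indicable and orderable, and then it has a connected positive cone by~\cite[Proposition~1.3]{aabr}. Since $\bt$ is multiplicative in the index, Theorem~\ref{t:main} shows that such a group $G$ has $\bt(G)=0$ \emph{if and only if} one of its finite index subgroups has a coarsely connected positive cone.
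\end{remark}

%---------------------------------------

\section{Proofs}\label{s:proofs}

We begin with the passage from languages to geometry. The argument is that of~\cite[Lemma~3]{hs}, in the geometric form given to it in~\cite{aabr}.

\begin{lemma}\label{l:connected}
Every regular subset of a finitely generated group is coarsely connected.
\end{lemma}

\begin{proof}
Let $L \subseteq X^*$ be a nonempty language accepted by a deterministic automaton with $k$ states, and let $S$ be the ball of radius $2k-1$ with respect to $\overline{X}^{\pm1}$. For each prefix $p$ of a word in $L$, choose a shortest word $v_p$ with $pv_p \in L$. Its length is less than $k$, and it is empty if $p \in L$. If $p$ and $px$ are both such prefixes, with $x \in X$, then $\overline{pv_p}$ and $\overline{pxv_{px}}$ differ on the right by an element of $S$. Running through the prefixes of a word $w \in L$, we obtain a path of $\Gamma_S$ in $\overline L$ that ends at $\overline w$ and starts at a point independent of $w$.
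\end{proof}

Next we recall what we need about $\ell^2$-Betti numbers. For a finite set $J$, the group $G$ acts unitarily on $\ell^2(G \times J)$ by left translation in the first coordinate; we write $\delta_{(g,j)}$ for the standard basis vectors. Each closed invariant subspace $V$ has a von Neumann dimension $\dim V$, and the following hold~\cite[Section~1.1]{lueck}.
\begin{enumerate}
\item[(D1)] We have $\dim \ell^2(G \times J)=|J|$, and every proper closed invariant subspace has dimension less than $|J|$.
\item[(D2)] If there is an injective, bounded, equivariant linear map $V \to W$, then $\dim V \leq \dim W$.
\end{enumerate}
Let $S$ be a finite generating set of an infinite group $G$. For a closed path $\pi$ in $\Gamma_S$, let $[\pi] \in \ell^2(G \times S)$ record the signed number of times that $\pi$ crosses each edge. Let $\Zc_S$ be the orthogonal complement of the set of all vectors $[\pi]$. Then
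\begin{equation}\label{e:betti}
 \dim \Zc_S = 1+\bt(G).
\end{equation}
Indeed, sending a cocycle $c$ for the right regular representation to the function $(g,s) \mapsto c(s)(g)$ identifies $Z^1(G,\ell^2(G))$ with $\Zc_S$. The coboundaries form a copy of $\ell^2(G)$ because $G$ is infinite, and $H^1(G,\ell^2(G))$ has dimension $\bt(G)$~\cite[Theorem~2.2]{peterson-thom}. No finite presentation of $G$ is needed here.

The next lemma says that a matrix which is unitriangular with respect to a relative positive cone has dense image. It is proved by orthogonalizing along the order, as in Linnell's work~\cite{linnell}.

\begin{lemma}\label{l:triangular}
Let $P$ be a positive cone in $G$ relative to $H$, and let $J$ be a finite set. For each $j \in J$, let $\alpha_j \in \ell^2(G \times J)$ be a finitely supported vector such that $\alpha_j-\delta_{(e,j)}$ is supported in $P \times J$. Then the vectors $g\alpha_j$, for $g \in G$ and $j \in J$, span a dense subspace of $\ell^2(G \times J)$.
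\end{lemma}

\begin{proof}
Since the $\alpha_j$ have finite support, the formula $A\delta_{(g,j)}=g\alpha_j$ defines a bounded equivariant operator $A$ on $\ell^2(G \times J)$. Let $W$ be the closure of its image. We must show that $W$ is the whole space.

For a coset $c=gH$, the set $gP$ is the union of the cosets greater than $c$. Put
\[
 E_c=\ell^2(gH \times J), \qquad E_{>c}=\ell^2(gP \times J).
\]
The space $\ell^2(G \times J)$ is the orthogonal sum of the $E_c$, and the hypothesis gives
\begin{equation}\label{e:triangular}
 A\xi-\xi \in E_{>c} \qquad \text{for all } \xi \in E_c.
\end{equation}
Let $W_c$ be the closure of $A(E_{>c})$. By~\eqref{e:triangular} we have $W_c \subseteq E_{>c}$. Let $Q_c$ be the orthogonal projection onto $W_c$, and define
\[
 B\xi=A\xi-Q_cA\xi \qquad \text{for } \xi \in E_c.
\]
Thus $B\xi$ lies in $W$ and is orthogonal to $W_c$, and $\|B\xi\| \leq \|A\|\,\|\xi\|$. Moreover, $B\xi-\xi$ lies in $E_{>c}$, which is orthogonal to $\xi$, so $\|B\xi\| \geq \|\xi\|$.

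Suppose that $c<d$ and $\eta \in E_d$. Then $A\eta \in W_c$ and $W_d \subseteq W_c$, so $B\eta \in W_c$. Hence $B(E_d)$ is orthogonal to $B(E_c)$. As the order on $G/H$ is total, the subspaces $B(E_c)$ are pairwise orthogonal. Therefore $B$ extends to a linear map $\ell^2(G \times J) \to W$ satisfying
\[
 \|\xi\| \leq \|B\xi\| \leq \|A\|\,\|\xi\| \qquad \text{for all } \xi.
\]
This map is equivariant, because $gE_c=E_{gc}$ and $gW_c=W_{gc}$ for all $g$ and $c$. By (D2) we have $\dim W \geq |J|$, and (D1) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
The powers of $t$ are distinct, so $G$ is infinite. Let $J=S \setminus T$. For each $s \in J$ we define a closed path $\pi_s$ based at $e$, which begins with the edge $(e,s)$. If $s \in P$, it continues from $s$ along a path in $P$ to some $t' \in T$. If $s \in H$, it continues along the edge $(s,t)$ to the vertex $st$, and then along a path in $P$ to some $t' \in T$. In both cases it returns to $e$ by crossing $(e,t')$ backward.

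Apart from its first edge, $\pi_s$ crosses only edges in $G \times T$ and edges with both endpoints in $P$. Hence, if $\alpha_s$ denotes the restriction of $[\pi_s]$ to $G \times J$, then $\alpha_s-\delta_{(e,s)}$ is supported in $P \times J$.

Suppose that $\omega \in \Zc_S$ vanishes on $G \times T$, and regard it as a vector in $\ell^2(G \times J)$. For all $g \in G$ and $s \in J$ we have
\[
 \langle \omega, g\alpha_s\rangle = \langle \omega,[g\pi_s]\rangle=0,
\]
so $\omega=0$ by Lemma~\ref{l:triangular}. Thus the restriction map $\Zc_S \to \ell^2(G \times T)$, which is bounded and equivariant, is injective. By~\eqref{e:betti}, (D1), and (D2), we obtain $1+\bt(G) \leq |T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $P$ is a positive cone relative to a proper subgroup $H$, and that $P$ spans a connected subgraph of $\Gamma_S$ for some finite generating set $S$. Replacing a generator by its inverse does not change which vertices are adjacent, so we may assume that $S \subseteq P \cup H$. Since $H \neq G$, there exists $t \in S \cap P$. We have $(S \cap H)t \subseteq HP=P$, so Lemma~\ref{l:key} applies with $T=\{t\}$ and gives $\bt(G)=0$, a contradiction. The last assertion follows from Lemma~\ref{l:connected}.
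\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
After discarding $e$ and inverting the negative generators, we may assume that $S \subseteq G_+$. Let $T$ contain one element of $S$ from each component that meets $S$, and apply Lemma~\ref{l:key} with $H=\{e\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
A subgroup of finite index $m$ in $G$ has first $\ell^2$-Betti number $m\,\bt(G)$~\cite[Theorem~6.54]{lueck}, so it suffices to show that $\bt(G)>0$. Amenable groups have $\bt=0$~\cite{cheeger-gromov}. Hence, for infinite groups $A$ and $B$ and an amenable group $C$, the Mayer--Vietoris estimates of~\cite[Section~3.1]{peterson-thom} read
\begin{equation}\label{e:mv}
\begin{split}
 \bt(A*_CB) &\geq \bt(A)+\bt(B)+1/|C|, \\
 \bt(A*_C) &\geq \bt(A)+1/|C|,
\end{split}
\end{equation}
where $A*_C$ denotes an HNN extension and $1/\infty=0$. This proves (a) and (b). An infinite group with $n$ generators and $k$ relators has $\bt \geq n-1-k$~\cite[Theorem~3.2]{peterson-thom}, which proves (c).

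For (d), recall that a group is \emph{CSA} if its maximal abelian subgroups are malnormal. This property passes to subgroups, and it implies that each nontrivial element lies in a unique maximal abelian subgroup, its centralizer. Call a group \emph{good} if it is torsion-free and CSA and all of its finitely generated non-abelian subgroups have $\bt>0$. Free groups, torsion-free abelian groups, and subgroups of good groups are good. Since the members of $\mathfrak H$ are finitely generated and non-abelian, it is enough to show that $G=A*_CB$ is good whenever $A$ and $B$ are good and $C$ is either trivial, or cyclic and maximal abelian in $A$.

Such a group $G$ is torsion-free, and it is CSA by~\cite[Sections~2 and~3]{gkm}. Let $K \leq G$ be finitely generated and non-abelian. If $K$ fixes a vertex of the Bass--Serre tree, then it is conjugate into $A$ or $B$, and $\bt(K)>0$. Otherwise $K$ acts cocompactly on a minimal subtree. The edge stabilizers are cyclic, and so the vertex stabilizers $K_v$ are finitely generated. If some edge of this subtree has trivial stabilizer, then $K$ is a free product of two infinite groups and $\bt(K)>0$ by~\eqref{e:mv}.

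So assume that all edge stabilizers are infinite. If every $K_v$ were abelian, then the stabilizers of adjacent vertices, and hence all of the $K_v$, would lie in the same maximal abelian subgroup of $K$. That subgroup would be nontrivial, normal, and malnormal, hence equal to $K$, which is impossible. Thus some $K_v$ is non-abelian, and $\bt(K_v)>0$. Applying~\eqref{e:mv} to the edges of the quotient graph one at a time gives $\bt(K) \geq \bt(K_v)>0$.
\end{proof}

We turn to Theorem~\ref{t:anosov}; let $M$ and $G$ be as in its statement. Lift a Riemannian metric and the flow to the universal cover $\Mt$, and denote the lifted distance by $d$ and the lifted flow by $\psi^t$. The group $G$ acts on $\Mt$ freely, properly discontinuously, and cocompactly, by isometries that commute with $\psi^t$. We use the following four facts.

\begin{enumerate}
\item[(A1)] There is a continuous surjection
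\[
 (u,s): \Mt \to \{(x,y) \in \RR^2 \mid x<y<x+1\}
\]
whose fibers are the orbits of the flow. The fibers of $u$ are the weak unstable leaves and the fibers of $s$ are the weak stable leaves. There is an action of $G$ on $\RR$ by increasing homeomorphisms commuting with $x \mapsto x+1$, such that $u(gp)=gu(p)$ and $s(gp)=gs(p)$ for all $g \in G$ and $p \in \Mt$.
\item[(A2)] If $s(p)=s(q)$, then there exists $\tau \in \RR$ such that $d(\psi^tp,\psi^{t+\tau}q) \to 0$ as $t \to +\infty$. If $u(p)=u(q)$, the same holds as $t \to -\infty$.
\item[(A3)] Every $G$-orbit in $\RR$ is dense.
\item[(A4)] There exists $x_0 \in \RR$ whose stabilizer is an infinite cyclic group $H=\langle h\rangle$ that preserves an orbit $\gamma$ of the flow in $u^{-1}(x_0)$.
\end{enumerate}

Fact (A1) is the description of skew flows due to Barbot~\cite{barbot:caracterisation} and Fenley~\cite{fenley}; see~\cite[Section~2.1]{barthelme-mann} for a summary. There the orbit space is the strip $|x-y|<1$, and our coordinates are $u=(x-1)/2$ and $s=y/2$. By transverse orientability, $G$ acts by increasing maps in each coordinate, so it preserves each of the lines $s=u$ and $s=u+1$ that bound the strip. This is why the two actions agree and commute with the unit translation. Fact (A2) holds for every Anosov flow, since a weak leaf is the union of the strong leaves through the points of any one of its orbits. For (A3), skew flows are transitive~\cite[Th\'eor\`eme~2.5]{barbot:caracterisation}, and every weak leaf of a transitive Anosov flow is dense in $M$~\cite{plante}. For (A4), take $\gamma$ to be a lift of a periodic orbit; the weak unstable leaf of that orbit in $M$ is a $\pi_1$-injective annulus with the orbit as its core~\cite{fenley}.

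Let $\Omega=Gx_0$. An \emph{increasing pair} is a pair $(x,y) \in \Omega \times \Omega$ with $x<y$. The next lemma states that the order on $\Omega$ is generated by finitely many $G$-orbits of increasing pairs. To get from $x$ to a nearby point $y$, we follow the flow line with coordinates $(x,y)$ and carry along a point of $\Omega$ that increases from $x$ to $y$. The finite cover in the proof is a crude substitute for a Markov partition.

\begin{lemma}\label{l:steps}
There is a finite set $\EE$ of increasing pairs with the following property. For all $x<y$ in $\Omega$ there is a sequence $x=w_0<w_1<\dots<w_n=y$ in which every pair $(w_k,w_{k+1})$ belongs to $G\EE$.
\end{lemma}

\begin{proof}
By (A3), for every $p \in \Mt$ there exists $z \in \Omega$ with $u(p)<z<s(p)$, and these inequalities persist near $p$. By cocompactness, we can therefore choose relatively compact open sets $U_1,\dots,U_m \subseteq \Mt$ and points $z_1,\dots,z_m \in \Omega$ such that the sets $gU_i$ cover $\Mt$ and
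\[
 u(p)<z_i<s(p) \qquad \text{for all } p \text{ in the closure of } U_i.
\]
Say that $z$ \emph{marks} $p$ if $p \in gU_i$ and $z=gz_i$ for some $g$ and $i$. This relation is $G$-invariant, every point is marked, and $u(p)<z<s(p)$ whenever $z$ marks $p$. By proper discontinuity, only finitely many elements of $\Omega$ mark points of a given compact set. By cocompactness and the Lebesgue number lemma, there exists $\varepsilon>0$ such that any two points at distance less than $\varepsilon$ lie in a common set $gU_i$.

\smallskip
\emph{Step 1. There is a finite set $\EE_1$ of increasing pairs such that, whenever $z$ marks $p$, there exist $t \geq 1$ and $z'$ marking $\psi^tp$ with $(z,z') \in G\EE_1$.}

Fix $i$ and a point $p$ in the closure of $U_i$. Since $z_i<s(p)<u(p)+1<z_i+1$, by (A1) there is a point $q$ with $u(q)=z_i$ and $s(q)=s(p)$. By (A2), after moving $q$ along its orbit, we can find $t \geq 1$ with $d(\psi^tp,\psi^tq)<\varepsilon$. Then some set $gU_j$ contains both $\psi^tp$ and $\psi^tq$, and so
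\[
 z_i=u(\psi^tq)<gz_j.
\]
The set $\psi^{-t}(gU_j)$ is an open neighborhood of $p$, and $gz_j$ marks $\psi^tp'$ for every $p'$ in this neighborhood. Finitely many such neighborhoods cover the closure of $U_i$. Let $\EE_1$ consist of the corresponding pairs $(z_i,gz_j)$, for $i=1,\dots,m$. The claim now holds when $z=z_i$ and $p \in U_i$, and the general case follows by translation.

\smallskip
\emph{Step 2. Two invariant orbits.}

Let $(x_0,y_0)$ be the coordinates of $\gamma$. The element $h$ fixes $x_0$ and $y_0$, and hence also $y_0-1$. Since $y_0-1<x_0<y_0$, there is an orbit $\gamma'$ with coordinates $(y_0-1,x_0)$, and $h$ preserves it. Thus $\gamma \subseteq u^{-1}(x_0)$ and $\gamma' \subseteq s^{-1}(x_0)$. As $h$ commutes with the flow and fixes no point of $\Mt$, it acts on each of these two orbits as a nonzero time shift. Hence there is a compact set $K$ whose $H$-translates cover the closed $1$-neighborhood of $\gamma \cup \gamma'$.

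Let $Z$ be the finite set of elements of $\Omega$ that mark points of $K$, and let $\EE_2$ be the set of all increasing pairs of the form $(x_0,z)$ or $(z,x_0)$ with $z \in Z$. Suppose that $z$ marks a point within distance $1$ of $g\gamma \cup g\gamma'$. That point lies in $gh^kK$ for some $k \in \ZZ$, so $z \in gh^kZ$, while $gx_0=gh^kx_0$. Consequently,
\begin{equation}\label{e:ends}
 (gx_0,z) \in G\EE_2 \ \text{ if } gx_0<z, \qquad (z,gx_0) \in G\EE_2 \ \text{ if } z<gx_0.
\end{equation}

\smallskip
\emph{Step 3. The set $\EE=\EE_1 \cup \EE_2$ has the required property.}

Since $\Omega$ is dense, we may subdivide the interval from $x$ to $y$ and assume that $x<y<x+1$. Write $x=gx_0$ and $y=g'x_0$, and choose $p$ with $u(p)=x$ and $s(p)=y$. We have $g\gamma \subseteq u^{-1}(x)$ and $g'\gamma' \subseteq s^{-1}(y)$. By (A2), there exists $t_*>0$ such that $\psi^tp$ is within distance $1$ of $g\gamma$ for all $t \leq -t_*$, and within distance $1$ of $g'\gamma'$ for all $t \geq t_*$.

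Put $t_1=-t_*$ and let $w_1$ mark $\psi^{t_1}p$. Applying Step~1 repeatedly, we obtain times $t_k$ with $t_{k+1} \geq t_k+1$ and elements $w_k$ marking $\psi^{t_k}p$, such that $(w_k,w_{k+1}) \in G\EE_1$. Stop at an index $r$ with $t_r \geq t_*$. The functions $u$ and $s$ are constant along the orbit of $p$, so $x<w_k<y$ for all $k$. By~\eqref{e:ends}, the pairs $(x,w_1)$ and $(w_r,y)$ belong to $G\EE_2$. Hence $x<w_1<\dots<w_r<y$ is the desired sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:anosov}]
The set $P=\{g \in G \mid gx_0>x_0\}$ is a positive cone relative to $H=\langle h \rangle$. Since $HP=PH=P$, the set
\[
 G_+=P \cup \{h^n \mid n \geq 1\}
\]
is a positive cone in $G$.

Let $\EE$ be as in Lemma~\ref{l:steps}. Every increasing pair is a translate of a pair $(x_0,ax_0)$ with $a \in P$. We can therefore choose a finite set $F \subseteq P$ such that $G\EE$ consists of the pairs $(kx_0,kax_0)$ with $k \in G$ and $a \in F$. In particular, if $(gx_0,w) \in G\EE$, then $w \in gHFx_0$.

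Let $g \in P$, and apply Lemma~\ref{l:steps} to $x_0<gx_0$. By induction, the resulting sequence satisfies $w_k \in (HF)^kx_0$ for $1 \leq k \leq n$. Hence $g \in (HF)^nH$ with $n \geq 1$, and so $g$ is represented by a word in $Y^*FY^*$. Conversely, every word in $Y^*FY^*$ represents an element of $P$, because $P$ is a semigroup with $HP=PH=P$. Thus $Y \cup Y^{-1}$ generates $G$ as a monoid, and $L=hh^* \cup Y^*FY^*$ represents $G_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hyperbolic}]
There exist skew Anosov flows on closed hyperbolic 3-manifolds. The first examples are due to Fenley~\cite{fenley}; one may also take the contact Anosov flows of Foulon and Hasselblatt~\cite{foulon-hasselblatt}, since contact Anosov flows in dimension 3 are skew~\cite{barbot:contact}. Pass to a finite cover on which the weak foliations are transversely orientable. The cover is again a closed hyperbolic 3-manifold, and the lifted flow is skew because the flow on the universal cover is unchanged. Its fundamental group is a non-elementary hyperbolic group, and Theorem~\ref{t:anosov} applies to it.
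\end{proof}

\end{document}
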